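\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm1}{Theorem 1}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\mm}{\mathbf m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\sg}[1]{{}^{\sigma}#1}
\newcommand{\Aut}{\operatorname{Aut}}
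\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Nd}{\operatorname{Nd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mot}{\operatorname{mot}}

\begin{document}

\title[Galois equivariance for unitary groups]{A simple proof of Galois equivariance for critical $L$-values of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerberoff and Lin related the critical values of standard $L$-functions of unitary groups, in the range of absolute convergence, to Petersson periods, compatibly with all automorphisms of $\C$. We give a simpler proof of their theorem. It uses one explicit Eisenstein series, whose rationality is reduced to a character sum over a finite field and to the Tate curve.
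\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to prove by more elementary means a theorem of Guerberoff and Lin (\cite{GL}) on critical values of $L$-functions of unitary groups. Their theorem refines formulas of Harris (\cite{Har97}) and Guerberoff (\cite{Gue16}), which ignore factors in the Galois closure of the underlying CM field.

We first fix some notation. Let $F/F^{+}$ be a CM extension with quadratic character $\varepsilon_{F}$, let $d=[F^{+}:\Q]$, and let $\Phi$ be a CM type. Let $G$ be the group of rational similitudes of a hermitian space of dimension $n$ over $F$. Let $\pi$ be a cohomological cuspidal representation of $G(\A)$ which contributes to antiholomorphic cohomology. Let $\psi$ and $\alpha$ be algebraic Hecke characters of $F$, with $\alpha_{\infty}(a)=\prod_{\tau\in\Phi}\tau(a)^{\kappa}$. These data are defined over a number field $E=E(\pi,\psi,\alpha)$. The period in the theorem is
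\[ \fQ(m;\pi,\psi,\alpha)=\frac{1}{(f,f')\,Z_{\infty}}, \]
where $(f,f')$ is the Petersson pairing of two arithmetic vectors and $Z_{\infty}$ is an archimedean zeta integral. A star denotes the element of $E\otimes\C$ obtained by conjugating all the data, and $\delta[\varepsilon_{F}]$ is the period of the Artin motive of $\varepsilon_{F}$.

\begin{thm1}
Let $m>n-\frac{\kappa}{2}$ be an integer which satisfies \eqref{ineq}. Then
\begin{multline*}
L^{*,\mot,S}(m,\pi\otimes\psi,\St,\alpha)\sim_{E}\\
(2\pi i)^{d(mn-n(n-1)/2)}D_{F^{+}}^{\lfloor\frac{n+1}{2}\rfloor/2}\,\delta[\varepsilon_{F}]^{\lfloor\frac n2\rfloor}\,\fQ^{*}(m;\pi,\psi,\alpha).
\end{multline*}
\end{thm1}

This is Theorem 3.6.1 of \cite{GL}. The introduction of that paper displays another power of $D_{F^{+}}$; our computation gives the one above. A scalar in the definition of the conjugate periods is left implicit in \cite{GL}, and we have to specify it (see Remark \ref{normalization}).

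The proof in \cite{GL} starts from the doubling identity of \cite{GPR87} and follows each of its factors under $\Aut(\C)$. The Eisenstein series is treated by Harris's method, through the arithmetic of its constant term on the boundary of a Shimura variety. Its normalizing factor $d^{S}$, a product of abelian $L$-values, is treated with the Siegel--Klingen theorem and Yoshida's factorization of periods. The ramified zeta integrals need a non-vanishing theorem and a reciprocity law. Gauss sums of $\alpha$ enter twice and cancel at the end.

We also use the doubling integral, but none of these three inputs. At the bad places we take the characteristic function of a small lattice in the big cell. The ramified zeta integrals are then volumes, and only the open orbit contributes to the global integral. The Eisenstein series becomes a sum over hermitian matrices, to which Poisson summation applies. The factor $d^{S}$ cancels in the Fourier coefficients and is never evaluated, and the discriminants in Theorem 1 appear as the covolume of a lattice. Finally, we read off the action of $\Aut(\C)$ on powers of the Tate curve.

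Several of these ideas are well known. Sections supported in the big cell, and rationality through Fourier coefficients, belong to Shimura's method (\cite{Shi97}, \cite{Shi00}), which is the closest earlier work; see also \cite{Eis15}, \cite{EHLS20} and, for symplectic groups, \cite{HK26}. That method draws on confluent hypergeometric functions, the general theory of Siegel series, and a $q$-expansion principle in several variables. In their place we use a gamma integral, a direct proof of the special case of \cite[Theorem 13.6]{Shi97} that we need (Lemma \ref{siegel}), and elliptic modular forms (Proposition \ref{conj}). Restriction to modular curves is a device of Siegel and Klingen, used in higher degree in \cite{PY02}. Writing an Eisenstein series as a function of an abelian variety follows Katz (\cite{Kat78}). Cuspidality of pullbacks as in Lemma \ref{cusp} is due to Garrett in the symplectic case (\cite{Gar92}; see also \cite{PSS}).

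Section \ref{sec:setup} contains the definitions and the general facts on which the statement of the theorem rests. The proof is Section \ref{sec:proof}. Apart from those facts and textbook results, it quotes only the unramified local computation of \cite{Li92}.

\subsection*{Notation and conventions}
The idelic norms of $\Q$ and $F$ are $\|\cdot\|$ and $\|\cdot\|_{F}$. We put $e(t)=\exp(2\pi it)$, and $e_{f}$ is the character of $\A_{f}/\hat\Z$ with $e_{f}(r)=e(-r)$ for $r\in\Q$. The conjugate transpose of a matrix $a$ is $a^{*}$. The discriminant of a number field $K$ is $D_{K}$, so $D_{F}=(-1)^{d}|D_{F}|$. The letter $v$ denotes a finite place of $F^{+}$, with uniformizer $\varpi_{v}$ and residue field of order $q_{v}$, and $\sigma$ denotes an element of $\Aut(\C)$. For units $z,w$ of $E\otimes\C$, the relation $z\sim_{E}w$ means that $z/w\in E^{\times}$.

\section{Automorphic forms and periods}\label{sec:setup}

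\subsection{Unitary groups, abelian varieties and conjugation}\label{ss:av}
Let $V$ be our hermitian space, of signature $(r_{\tau},s_{\tau})_{\tau\in\Phi}$. We multiply its form by a purely imaginary element of $F$ with positive imaginary part at $\Phi$. This gives a skew-hermitian form $\langle\,,\rangle$, linear in the second variable. Let $\nu$ be the similitude character and $U\subset G$ its kernel. Let $G^{(2)}$ be the similitude group of $W=V\oplus-V$, and let $G^{\sharp}=(G\times G)\cap G^{(2)}$. We have a morphism of Shimura varieties $\Sh^{\sharp}\to\Sh^{(2)}$.

A point $[z,g]$ of $\Sh^{(2)}$ is given by $g\in G^{(2)}(\A_{f})$ and an $F$-linear complex structure $z$ on $W_{\R}$ such that $\Tr_{F/\Q}\langle z\,\cdot,\cdot\rangle$ is symmetric and positive definite. It corresponds to a polarized abelian variety $A$ up to isogeny, with an action of $F$ and $H_{1}(A,\Q)=W$, together with the similitude $\eta=g:W_{\A_{f}}\to H_{1}(A,\A_{f})$. By Landherr's Hasse principle, every such pair $(A,\eta)$ of signature $(n,n)$ occurs. Hence $A\mapsto\sg A$ preserves $\Sh^{(2)}$. A point of $\Sh^{\sharp}$ gives a pair $(A_{1},A_{2})$, and its image is $A_{1}\times A_{2}$.

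The conjugate of $\Sh^{\sharp}$ by $\sigma$ is the variety attached in the same way to the space $\sg V=H_{1}(\sg A_{1},\Q)$ and the CM type $\sigma\Phi$ (see \cite[II.4]{Mil90}). Conjugating a level structure gives a similitude $V_{\A_{f}}\to\sg V_{\A_{f}}$, which we may take with multiplier in $\hat\Z^{\times}$. We fix one and use it as an identification, on both summands of $W$. All objects over $\A_{f}$ are then common to $V$ and $\sg V$, and $\sg V\oplus-\sg V$ gives a second uniformization of the same moduli space $\Sh^{(2)}$.

Fix a base point $x$ in the domain of $G^{\sharp}$. We identify a section $s$ of an automorphic vector bundle with the function $g\mapsto g_{\infty}^{-1}s[g_{\infty}x,g_{f}]$ on the adelic group. This function is left invariant under rational points and takes values in the fibre at $x$. We use two foundational facts.
\begin{enumerate}[(A)]
\item Holomorphic automorphic forms are algebraic sections. Conjugation by $\sigma$ commutes with pullbacks and with Hecke operators. It preserves the class of homogeneous differential operators, which act on adelic functions by right differentiation at infinity (\cite{Har85}, \cite[III]{Mil90}).
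\item The holomorphic cusp forms $s$ with values in a bundle $\cV$ pair, by Serre duality, with the classes $\fc\in H^{\mathrm{top}}_{!}(\cV^{\vee}\otimes\Omega^{\mathrm{top}})$. The pairing $[s,\fc]$ is a fixed non-zero multiple of the integral of $s$ against the cusp form that represents $\fc$, and $\sigma[s,\fc]=[\sg s,\sg\fc]$ (\cite{Har90}).
\end{enumerate}
In (B), the pairing is made independent of the level by means of a fixed $\Q$-valued Haar measure on the finite adelic group.

\subsection{Frames and differential operators}
Fix an integer $m$ with $k=2m+\kappa>2n$, and put $\chi=\alpha\|\cdot\|_{F}^{m}$. Let $\Fil(A)$ be the kernel of $H_{1}^{\mathrm{dR}}(A)\to\Lie(A)$. The line bundle called $\mathcal E_{m,\kappa}$ in \cite{GL} is
\[ \cL=\bigotimes_{\tau\in\Phi}(\det\Lie_{\tau})^{-m-\kappa}\otimes(\det\Fil_{\tau})^{m}. \]
Its conjugate is given by the same formula with $\sigma\Phi$.

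A \emph{frame} over a $\Q$-algebra $R$ is an $F\otimes R$-basis $\ell=(\ell^{1},\dots,\ell^{n})$ of a Lagrangian in $W_{R}$. The group $\GL_{n}(F\otimes R)$ acts on frames on the right. Let $\ell$ be a real frame. By positivity, at every point $z$ the $\ell^{i}$ give a basis of $\Lie_{\tau}$ and the $\langle\ell^{i},\cdot\rangle$ give a basis of $\Fil_{\tau}^{\vee}$. So
\[ \bj(z,\ell)=\bigotimes_{\tau\in\Phi}\bigl(\textstyle\bigwedge_{i}\ell^{i}\bigr)_{\tau}^{-m-\kappa}\otimes\bigl(\textstyle\bigwedge_{i}\langle\ell^{i},\cdot\rangle\bigr)_{\tau}^{-m} \]
is a basis of $\cL_{z}$, holomorphic in $z$. From the definition, for $\nu(g)>0$,
\begin{equation}\label{j}
\bj(z,\ell a)=\chi_{\infty}(\det a)^{-1}\bj(z,\ell),\qquad g\,\bj(z,\ell)=\nu(g)^{dnm}\,\bj(gz,g\ell).
\end{equation}

Let $((a_{\tau,i});a_{0})$ be the weight of $\pi$ and $(m_{\tau})$ the infinity type of $\psi$. We assume that for every $\tau\in\Phi$
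\begin{equation}\label{ineq}
m\leq\min\{-a_{\tau,s_{\tau}+1}+s_{\tau}+m_{\tau}-m_{\bar\tau}-\kappa,\ a_{\tau,s_{\tau}}+r_{\tau}+m_{\bar\tau}-m_{\tau}\}.
\end{equation}
The only role of this condition is to provide the operator that enters the definition of the period. It is a non-zero homogeneous differential operator $\Delta$, from sections of $\cL$ on $\Sh^{(2)}$ to sections of the bundle $\cV$ on $\Sh^{\sharp}$ described next (\cite[3.3]{Har97}, \cite[Proposition 4.2.1]{Gue16}).

\subsection{Cohomology classes and the standard $L$-function}\label{ss:L}
We take $\pi$ as in \cite[3.6]{GL}, but we use only the following part of the hypotheses made there. The cuspidal representations $\pi\otimes\psi$ and $\pi^{\vee}\otimes\psi^{-1}\alpha^{-1}$ contain classes of top degree in the interior coherent cohomology of the Shimura varieties of $V$ and $-V$. Their product is a class
\[ \fc\in H^{\mathrm{top}}_{!}(\Sh^{\sharp},\cV^{\vee}\otimes\Omega^{\mathrm{top}}), \]
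where $\cV_{x}$ is irreducible under the stabilizer of $x$. The class $\sg\fc$ arises in the same way from $\sg\pi$, $\sg\psi$ and $\sg\alpha$. The objects $\alpha$, $\cL$, $\Delta$ and $\fc$ are defined over $E$.

The function $L^{\mot,S}(s,\pi\otimes\psi,\St,\alpha)$ is the partial $L$-function of the base change of $\pi\otimes\psi$ to $\GL_{n}$ over $F$, twisted by $\alpha$ and evaluated at $s-\frac{n-1}{2}$. Here $S$ is a finite set of places outside which the data are unramified. We abbreviate the value at $m$ to $L^{S}$. Since $\pi\otimes\psi$ is unitary on $U(\A)$, the Satake parameters of the base change at a place $w$ have absolute value at most $q_{w}^{(n-1)/2}$. As $k>2n$, the Euler product converges absolutely at $m$, and $L^{S}\neq0$.

\subsection{Periods}\label{ss:periods}
On $U(\A_{f})$ we fix a product of $\Q$-valued Haar measures, the same for all $\sigma$. We take any Haar measures on $U(\R)$ and $G(\A)/\R_{>0}$, and give $G^{\sharp}=\{(gh,g):g\in G,\ h\in U\}$ the product measure. Write $[G]=\R_{>0}G(\Q)\backslash G(\A)$, and likewise $[G^{\sharp}]$.

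Let $f$ and $f'$ be scalar components of the cusp forms that represent our two classes, chosen so that
\[ (f,f')=\int_{[G]}f(g)f'(g)\alpha(\det g)\,dg\neq0. \]
By (B) and Schur orthogonality, there is a linear form $\lambda$ on $\cV_{x}$ such that
\begin{equation}\label{serre}
[s,\fc]=\int_{[G^{\sharp}]}\lambda(s(g,g'))\,f(g)f'(g')
\end{equation}
for all holomorphic cusp forms $s$. We use $\lambda$ to pass to scalar functions, so that the doubling integral is the Serre pairing, as it is in \cite[3.4]{GL}.

Fix an orthogonal basis $\be$ of $V$, and let $\ell_{0}=(\be,\be)$ be the resulting frame of the diagonal. The archimedean section is
\[ \J(g)=|\nu(g)|^{-dnm}\,\bj(x,g^{-1}\ell_{0}),\qquad g\in G^{(2)}(\R). \]
In the basis $\bj(x,\ell_{0})$ of $\cL_{x}$, this is the section $\J_{m,\kappa}$ of \cite{GL}. With $R$ denoting right translation, put
\[ Z_{\infty}=\int_{U(\R)}\lambda(\Delta\J(h,1))\frac{(R(h)f,f')}{(f,f')}\,dh,\qquad \fQ=\frac{1}{(f,f')Z_{\infty}}. \]
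This makes sense because $Z_{\infty}\neq0$ (\cite{Gar08}, \cite{Har08}; see \cite{EL} for its value).

We define $\fQ_{\sigma}$ in the same way from $\sg V$, $\sg\alpha$, $\sg\Delta$ and $\sg\fc$. Now $\be$ is only a basis of $\sg V_{\A_{f}}$. We write $\be=\be'\theta$, with $\be'$ a basis of $\sg V$ and $\theta\in\GL_{n}(\A_{F,f})$, and use the section
\begin{equation}\label{Jsigma}
\J_{\sigma}(g)=\sg\chi(\det\theta)\,|\nu(g)|^{-dnm}\,\bj(x,g^{-1}(\be',\be')).
\end{equation}
By \eqref{j} it does not depend on $\be'$. The family $(\fQ_{\sigma})$ is $\fQ^{*}(m;\pi,\psi,\alpha)$.

\begin{rem}\label{normalization}
The scalar in \eqref{Jsigma} amounts to a choice of basis in the fibre of $\sg\cL$, which \cite{GL} does not spell out. Some convention is needed. If the identification of $\sg V_{\A_{f}}$ with $V_{\A_{f}}$ is changed by an element $g$, the pairing of the conjugate forms is divided by $\sg\alpha(\det g)$. With \eqref{Jsigma}, $Z_{\infty}$ is multiplied by the same number and $\fQ_{\sigma}$ is unchanged. It is also the convention under which $\sigma$ acts on the finite part of a section through its values, as \cite[Lemma 3.4.1]{GL} requires.

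Our $\fQ$ is the period of the introduction of \cite{GL}, called $\fQ^{\mathrm{Pet}}$ in 3.5 there. The variant introduced in that subsection differs from it by the value at $(f,f')$ of an $E$-rational pairing, which does not affect $\sim_{E}$.
\end{rem}

\section{The Eisenstein series, conjugation and the main theorem}\label{sec:proof}

\subsection{The Eisenstein series}\label{ss:eis}
Let $T$ be the Gram matrix of $\be$, and put $\ell_{\infty}=(-\be,\be)(2T)^{-1}$. This is a frame with $\langle\ell_{\infty},\ell_{0}\rangle=1_{n}$. Let $\cH$ be the $\Q$-vector space of hermitian $n\times n$ matrices over $F$, and let $\Lambda\subset\cH$ be the lattice of integral ones. Each Lagrangian transverse to $\ell_{\infty}$ has a unique frame of the form
\begin{equation}\label{cayley}
\ell_{b}=\ell_{\infty}b+\ell_{0}=(\be(1-b'),\be(1+b')),\qquad b\in\cH,\quad b'=(2T)^{-1}b.
\end{equation}

For now, let $S$ consist of the infinite places and the places dividing an integer $M$. We require that $2D_{F}\mid M$, and that outside $S$ the matrix $T$ is unimodular, $\alpha$ is unramified, and $f,f'$ are fixed by the stabilizer of the lattice spanned by $\be$. Define a function $\xi=\prod_{v}\xi_{v}$ on frames over $\A_{f}$ by the rule $\xi_{v}(\ell a)=\chi_{v}(\det a)^{-1}\xi_{v}(\ell)$ and the following conditions.
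\begin{itemize}
\item For $v\notin S$, $\xi_{v}(\ell)=1$ if $\ell$ spans a direct summand of the lattice with basis $\ell_{\infty},\ell_{0}$.
\item For $v\in S$, $\xi_{v}(\ell_{b})=1$ if $b\in M\Lambda_{v}$, and $\xi_{v}$ vanishes on the frames of all other Lagrangians.
\end{itemize}
The function $\xi$ is fixed by a compact open subgroup $K\subset G^{(2)}(\A_{f})$ which contains the elements $t(u):(\ell_{\infty},\ell_{0})\mapsto(u\ell_{\infty},\ell_{0})$ for $u\in\hat\Z^{\times}$.

For small $b$, \eqref{cayley} reads $\ell_{b}(1+b')^{-1}=(h,1)^{-1}\ell_{0}$, where $h=(1+b')(1-b')^{-1}$ is the Cayley transform. After replacing $M$ by a power, we therefore have the following property.
\begin{itemize}
\item[$(*)$] For $v\in S$, the Lagrangians in the support of $\xi_{v}$ are graphs of elements of $U_{v}$. The function $h\mapsto\xi_{v}((h,1)^{-1}\ell_{0})$ is the characteristic function of a compact open neighbourhood $B_{v}$ of $1$, whose elements fix $f$.
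\end{itemize}

For a point $(A,\eta)$ of $\Sh^{(2)}$ we put
\[ \Eis(A,\eta)=\|\nu(\eta)\|^{-dnm}\sum_{\ell}\xi(\eta^{-1}\ell)\,\bj(A,\ell), \]
where we take one frame $\ell$ for each Lagrangian of $H_{1}(A,\Q)$. By \eqref{j} and the product formula, this depends neither on the frames nor on the scaling of the polarization. Let $P$ be the stabilizer of the diagonal. As an adelic function, $\Eis(g)=\sum_{\gamma\in P(\Q)\backslash G^{(2)}(\Q)}\varphi(\gamma g)$, where
\begin{equation}\label{phi}
\varphi(g)=\J(g_{\infty})\,\|\nu(g_{f})\|^{-dnm}\,\xi(g_{f}^{-1}\ell_{0}).
\end{equation}
Since $|\chi|=\|\cdot\|_{F}^{k/2}$ and $k>2n$, this is a Siegel Eisenstein series in Godement's range. Thus the series of absolute values converges locally uniformly and has moderate growth, and the same holds for the right derivatives of $\varphi$ (\cite[II.1.5]{MW95}). In particular $\Eis$ is a holomorphic automorphic form.

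We normalize it as $\bE=C^{-1}d^{S}\Eis$, where $d^{S}=\prod_{v\notin S}d_{v}$ and
\begin{align*}
d_{v}&=\prod_{j=0}^{n-1}\bigl(1-\varepsilon_{F}(\varpi_{v})^{j}q_{v}^{j}\,\chi_{v}(\varpi_{v})\bigr)^{-1},\\
C&=(2\pi i)^{d(mn-n(n-1)/2)}\,D_{F^{+}}^{n/2}\,D_{F}^{n(n-1)/4}.
\end{align*}
The product converges absolutely because $|\chi_{v}(\varpi_{v})|=q_{v}^{-k}$. Replacing $\Phi$, $\alpha$ and $\xi$ by $\sigma\Phi$, $\sg\alpha$ and $\sigma\circ\xi$, and keeping $C$, we obtain a section $\bE_{\sigma}$ of $\sg\cL$.

\subsection{Fourier coefficients}
For $\beta,b\in\cH$ put $\beta\cdot b=\Tr_{F^{+}/\Q}\tr(\beta b)$ and $\Nd(b)=N_{F^{+}/\Q}\det b$. We keep this notation after extension of scalars.

Let $v\notin S$, and write $\varpi$, $q$ and $\varepsilon$ for $\varpi_{v}$, $q_{v}$ and $\varepsilon_{F}(\varpi_{v})$. Let $\cO$ be the ring of integers of $F_{v}=F\otimes_{F^{+}}F^{+}_{v}$. For $b\in\cH_{v}/\Lambda_{v}$, let $\varpi^{\deg b}$ be the product of the denominators of the elementary divisors of $b$. Clearing these denominators turns $\ell_{b}$ into a basis of a direct summand of the lattice, so
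\begin{equation}\label{deg}
\xi_{v}(\ell_{b})=\chi_{v}(\varpi)^{\deg b}.
\end{equation}

\begin{lemma}\label{siegel}
Let $\beta\in\Lambda_{v}$ with $\det\beta\neq0$. Then the power series
\[ P_{\beta}(X)=\sum_{b\in\cH_{v}/\Lambda_{v}}e_{f}(\beta\cdot b)X^{\deg b} \]
belongs to $\Q[X]$. If $\det\beta$ is a unit, it equals $\prod_{j=0}^{n-1}(1-\varepsilon^{j}q^{j}X)$.
\end{lemma}

\begin{proof}
Each coefficient is a finite sum of roots of unity. It is rational because multiplication by $\hat\Z^{\times}$ preserves $\deg$.

Choose $r\geq0$ with $\varpi^{r}\beta^{-1}$ integral. Consider the classes $b$ of exact order $\varpi^{c}$, where $c\geq2r+2$, and let $a=\lceil c/2\rceil$. For $u\in M_{n}(\cO)$, the substitution $b\mapsto(1+\varpi^{a}u)b(1+\varpi^{a}u)^{*}$ permutes them and preserves $\deg$. As $\varpi^{2a}b$ is integral, it multiplies $e_{f}(\beta\cdot b)$ by
\[ e_{f}\bigl(\Tr_{F/\Q}\tr(\varpi^{a}ub\beta)\bigr). \]
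Since $a+r<c$, the matrix $\varpi^{a}b\beta$ is not integral, so this is a non-trivial character of $u$. Averaging over $u$ shows that these classes contribute zero. Hence $P_{\beta}$ is a polynomial.

If $\det\beta$ is a unit we can take $r=0$, and only $b\in\varpi^{-1}\Lambda_{v}$ remain. Every hermitian form over $\mathbb F=\cO/\varpi$ is equivalent to some $\diag(1,\dots,1,0,\dots,0)$, so we may assume that $\beta=1$. We are left with
\[ P_{n}(X)=\sum_{y}\vartheta(\tr y)X^{\rk y},\qquad y=\begin{pmatrix}t&w^{*}\\ w&y'\end{pmatrix}, \]
where $y$ runs over the hermitian $n\times n$ matrices over $\mathbb F$, $t\in\mathbb F_{q}$, and $\vartheta$ is a non-trivial additive character of $\mathbb F_{q}$.

We sum first over $t$. If $w$ is not in the image of $y'$, then $\rk y$ does not depend on $t$ and we get zero. If $w=y'u$, then $y$ is equivalent to $\diag(t-u^{*}y'u,y')$ and we get
\[ (1-X)\,\vartheta(u^{*}y'u)\,\vartheta(\tr y')X^{\rk y'}. \]
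Now $\sum_{s\in\mathbb F}\vartheta(s\bar s)$ equals $q$ if $v$ is split and $1-(q+1)=-q$ if $v$ is inert. Hence the sum of $\vartheta(u^{*}y'u)$ over $u$ modulo $\ker y'$ is $(\varepsilon q)^{\rk y'}$. This gives $P_{n}(X)=(1-X)P_{n-1}(\varepsilon qX)$, with $P_{0}=1$.
\end{proof}

We identify the domain of $G^{(2)}$ with the tube of elements $z\in\cH_{\C}$ with totally positive imaginary part, by letting $\Fil$ be spanned by $\ell_{z}=\ell_{\infty}z+\ell_{0}$. Modulo $\Fil$ we have $\ell_{b}\equiv\ell_{\infty}(b-z)$. Also $\langle\ell_{b},\ell_{z}\rangle=b-z$ and $\langle\ell_{\infty},\ell_{z}\rangle=1$. Therefore, whatever the CM type,
\begin{equation}\label{jb}
\bj(z,\ell_{b})=\Nd(b-z)^{-k}\,\bj(z,\ell_{\infty}).
\end{equation}
For $a\in\GL_{n}(\A_{F,f})$, let $\mm(a)$ be the isometry $(\ell_{\infty},\ell_{0})\mapsto(\ell_{\infty}(a^{*})^{-1},\ell_{0}a)$.

\begin{prop}\label{fourier}
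There is an expansion
\[ \bE[z,\mm(a)]=(2\pi i)^{dn(m+\kappa)}\sum_{\beta}c_{a}(\beta)\,e(\beta\cdot z)\,\bj(z,\ell_{\infty}), \]
where $\beta$ runs over the totally positive elements of a lattice in $\cH$. The form $\bE_{\sigma}$ has the same expansion with coefficients $\sigma(c_{a}(\beta))$.
\end{prop}

\begin{proof}
By the choice of $\xi_{v}$ for $v\in S$, only the Lagrangians transverse to $\ell_{\infty}$ contribute. As $\mm(a)^{-1}\ell_{b}=\ell_{a^{*}ba}a^{-1}$, formula \eqref{jb} gives
\[ \Eis[z,\mm(a)]=\chi(\det a)\sum_{b\in\cH}\phi(b)\Nd(b-z)^{-k}\,\bj(z,\ell_{\infty}),\qquad\phi(b)=\xi(\ell_{a^{*}ba}). \]
The function $\phi$ is invariant under a lattice. The cosets of this lattice in $\cH$ have representatives in a bounded set, so the absolute convergence of the series implies that $\phi$ is integrable on $\cH_{\A_{f}}$.

For the self-dual measure on $\cH_{\R}$, the gamma integral of Siegel and Braun (\cite[VII.1]{FK94}) reads
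\[ \int_{\beta\gg0}\Nd(\beta)^{k-n}e(\beta\cdot(z-b))\,d\beta=\Gamma\,(2\pi i)^{-dnk}\Nd(b-z)^{-k}, \]
where $\Gamma=(2\pi)^{dn(n-1)/2}\prod_{j=1}^{n}((k-j)!)^{d}$. We apply Poisson summation to each coset on which $\phi\neq0$. This is allowed because the integrand, extended by zero, is continuous and decreases exponentially, while the sum over the coset converges absolutely. Adding the results, we get
\[ \sum_{b}\phi(b)\Nd(b-z)^{-k}=\frac{(2\pi i)^{dnk}}{\Gamma\vol(\cH_{\R}/\Lambda)}\sum_{\beta\gg0}\Nd(\beta)^{k-n}\hat\phi(\beta)\,e(\beta\cdot z). \]
Here $\hat\phi(\beta)=\int_{\cH_{\A_{f}}}\phi(b)e_{f}(\beta\cdot b)\,db$, and each $\Lambda_{v}$ has volume $1$.

The lattice $\Lambda$ is the orthogonal sum of $n$ copies of $\cO_{F^{+}}$ and $n(n-1)/2$ copies of $\cO_{F}$, with the forms $\Tr_{F^{+}/\Q}(st)$ and $\Tr_{F/\Q}(s\bar t)$. Its covolume is therefore $D_{F^{+}}^{n/2}|D_{F}|^{n(n-1)/4}$. Since $D_{F}^{1/2}=\pm i^{d}|D_{F}|^{1/2}$, the constant in front of the last sum is a rational multiple of $(2\pi i)^{dn(m+\kappa)}C$.

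Finally, let $\beta'=a^{-1}\beta(a^{*})^{-1}$. A change of variables gives
\[ \hat\phi(\beta)=\|\det a\|_{F}^{-n}\prod_{v}\int_{\cH_{v}}\xi_{v}(\ell_{b})\,e_{f}(\beta'_{v}\cdot b)\,db. \]
For $v\in S$ the factor is $\vol(M\Lambda_{v})$ or $0$. For $v\notin S$ it is $0$ unless $\beta'_{v}$ is integral, and then it is $P_{\beta'_{v}}(\chi_{v}(\varpi_{v}))$ by \eqref{deg}. So $c_{a}(\beta)$ is either zero for every $\alpha$, or equal to
\[ r\,\chi(\det a)\prod_{v\notin S}d_{v}\,P_{\beta'_{v}}(\chi_{v}(\varpi_{v})), \]
with a rational number $r$ that is the same for all conjugates of $\alpha$. By Lemma \ref{siegel}, the factors with $\beta'_{v}$ unimodular equal $1$. The remaining ones are finite in number and are rational functions over $\Q$ of $\chi_{v}(\varpi_{v})$. Applying $\sigma$ thus replaces $\chi$ by $\sg\chi$.
\end{proof}

\subsection{Conjugation and the Tate curve}

\begin{prop}\label{conj}
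For every $\sigma\in\Aut(\C)$ we have $\sg\bE=\bE_{\sigma}$.
\end{prop}

\begin{proof}
Fix $a\in\GL_{n}(\A_{F,f})$ and a totally positive $y\in\cH$. Identify $\Q^{2}\otimes F^{n}$ with $W$ by $(w,w')\mapsto\ell_{\infty}yw+\ell_{0}w'$. The form on $W$ becomes the product of the standard symplectic form and the hermitian form $y$. Let $Y$ be an elliptic curve with a level structure $\eta:\A_{f}^{2}\to H_{1}(Y,\A_{f})$. Then $Y\otimes F^{n}$, polarized by $y$ and with level structure $(\eta\otimes1)\mm(a)$, is a point of $\Sh^{(2)}$.

Consider the resulting morphism from the tower of modular curves. The de Rham pairing identifies $\Fil(Y)$ with $\omega=\Lie(Y)^{\vee}$. Together with the standard basis of $F^{n}$, this identifies the pullbacks of $\cL$ and $\sg\cL$ with $\omega^{dnk}$. All these constructions are algebraic and commute with $\sigma$. So if $\bE$ pulls back to the elliptic modular form $h$, then $\sg\bE$ pulls back to $\sg h$.

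The curve $Y_{t}=\C/(\Z+\Z t)$, with the basis $(1,-t)$ of its homology, maps to $[ty,\mm(a)]$. Let $\omega_{0}=2\pi i\,dw$, where $w$ is the coordinate on $\C$. The basis dual to $(1,0)\in\Lie(Y_{t})$ is $\omega_{0}/2\pi i$. The de Rham pairing is $2\pi i$ times the symplectic form, so the generator $(t,1)$ of $\Fil(Y_{t})$ corresponds to $\omega_{0}$. It follows that
\[ (2\pi i)^{dn(m+\kappa)}\,\bj(ty,\ell_{\infty})=\Nd(y)^{m+\kappa}\omega_{0}^{dnk}. \]
By Proposition \ref{fourier}, the expansion of $h$ in $q=e(t)$ is
\[ \Nd(y)^{m+\kappa}\sum_{\beta}c_{a}(\beta)\,q^{\beta\cdot y}, \]
and each exponent occurs finitely many times.

The pair $(Y_{t},\omega_{0})$ is the Tate curve, which is defined over $\Q((q))$, and its level structure is $(e(1/N),q^{-1/N})_{N}$. Applying $\sigma$ to coefficients changes this level structure by $\diag(u,1)$, where $u\in\hat\Z^{\times}$ is the cyclotomic character of $\sigma$. This matrix fixes $h$ and $\sg h$, because it acts on $W$ as $t(u)$, which lies in $K$ and commutes with $\mm(a)$. Hence the $q$-expansion of $\sg h$ is obtained by applying $\sigma$ to that of $h$. By Proposition \ref{fourier} again, $\sg h$ is the pullback of $\bE_{\sigma}$.

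The section $\sg\bE-\bE_{\sigma}$ is holomorphic by (A), and we have shown that it vanishes at $[iy,\mm(a)]$ for all rational $y\gg0$. By continuity it vanishes there for all real $y\gg0$, and hence at $[z,\mm(a)]$ for all $z$.

It remains to see that every $g\in G^{(2)}(\A_{f})$ lies in $G^{(2)}(\Q)^{+}\mm(a)K$ for some $a$, where $+$ means $\nu>0$. As $\A_{f}^{\times}=\Q_{>0}\hat\Z^{\times}$, we may assume that $\nu(g)=1$. By Hilbert's Theorem 90, $\det g=\det a/\overline{\det a}=\det\mm(a)$ for some $a$. We conclude by strong approximation for $\operatorname{SU}(W)$.
\end{proof}

\subsection{The zeta integral}
Let $g\in G^{(2)}(\R)G^{\sharp}(\A_{f})$. By $(*)$, a rational Lagrangian that contributes to $\Eis(g)$ is a graph at each $v\in S$, and hence is a graph. Therefore
\begin{equation}\label{graphs}
\Eis(g)=\sum_{\gamma\in U(\Q)}\varphi((\gamma,1)g)=\sum_{\gamma\in U(\Q)}\varphi((1,\gamma)g).
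\end{equation}
The next lemma allows us to pair $\Delta\bE$ with an interior class.

\begin{lemma}\label{cusp}
The form $\Delta\bE$ is cuspidal.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of a proper parabolic subgroup of $U$. Constant terms commute with right differentiation. By symmetry, it is then enough to show that \eqref{graphs} has zero constant term along $N\times1$. This constant term is an absolutely convergent sum of integrals of $\varphi$ over $N(\A)$.

The group $N(\R)$ contains the transvections $n(t)=1+tw\langle w,\cdot\rangle$, $t\in\R$, for some isotropic $w\neq0$. By Fubini's theorem and \eqref{j}, it suffices to show that a function of the form $t\mapsto\bj(z,n(-t)\ell)$ has integral zero whenever it is integrable. By Witt's theorem we may take $w$ to be the first vector of $\ell_{\infty}$. Then $n(t)$ fixes $\ell_{\infty}$ and sends $z$ to $z_{t}=z+\diag(t,0,\dots,0)$, so our function is proportional to $\bj(z_{t},\ell)/\bj(z_{t},\ell_{\infty})$. This is a rational function of $t$. It has no pole with $\operatorname{Im}t\geq0$, since $z_{t}$ then stays in the tube. If it is integrable, it is $O(t^{-2})$, and its integral vanishes by Cauchy's theorem.
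\end{proof}

For $v\notin S$, let $\omega_{v}$ be the zonal spherical function on $U_{v}$ attached to $\pi\otimes\psi$, and let $L_{v}$ be the Euler factor of $L^{S}$. With the stabilizer of the lattice given volume $1$, the unramified computation \cite[Theorem 3.1]{Li92} says that
\begin{equation}\label{li}
\int_{U_{v}}\xi_{v}((h,1)^{-1}\ell_{0})\,\omega_{v}(h)\,dh=L_{v}/d_{v}.
\end{equation}
Let $L^{S}_{\sigma}$ be the $L$-value for the conjugate data, and let $B=\prod_{v\in S}B_{v}$. The volume of $B$ is a positive rational number.

\begin{prop}\label{zeta}
For every $\sigma\in\Aut(\C)$,
\[ [\sg\Delta\,\bE_{\sigma},\sg\fc]=\vol(B)\,\frac{L^{S}_{\sigma}}{C\,\fQ_{\sigma}}. \]
\end{prop}

\begin{proof}
Suppose first that $\sigma=1$, and put $\tilde\varphi=\lambda(\Delta\varphi)$. By \eqref{j} and \eqref{phi}, we have $\tilde\varphi(gh,g)=\alpha(\det g)\tilde\varphi(h,1)$. We insert \eqref{graphs} in \eqref{serre} and unfold, obtaining
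\[ [\Delta\Eis,\fc]=\int_{U(\A)}\tilde\varphi(h,1)\,(R(h)f,f')\,dh. \]
The integrals converge absolutely because $f$ and $f'$ decrease rapidly. By $(*)$, the integrand vanishes unless $h_{v}\in B_{v}$ for all $v\in S$. In that case $(R(h)f,f')=(R(h_{\infty})f,f')\prod_{v\notin S}\omega_{v}(h_{v})$. By \eqref{li}, the integral equals $(f,f')Z_{\infty}\vol(B)L^{S}/d^{S}$, as required.

For general $\sigma$, we uniformize $\Sh^{(2)}$ by $\sg V\oplus-\sg V$. A rational frame of the diagonal is now $(\be',\be')=\ell_{0}\theta^{-1}$. So the Eisenstein series is attached to the section \eqref{phi} with $\sigma\circ\xi$ in place of $\xi$, and with the section $\J_{\sigma}$ of \eqref{Jsigma} in place of $\J$. Since conjugation commutes with Hecke operators, $(*)$ holds with the same sets $B_{v}$, and the same computation applies.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
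In the setting of Section \ref{sec:setup}, for every $\sigma\in\Aut(\C)$,
\begin{equation}\label{final}
\sigma\left(\frac{L^{S}}{C\,\fQ}\right)=\frac{L^{S}_{\sigma}}{C\,\fQ_{\sigma}}.
\end{equation}
Moreover $L^{S}/(C\fQ)\in E^{\times}$, and Theorem 1 holds.
\end{thm}

\begin{proof}
Let $S$ be as in Subsection \ref{ss:eis}. By (A), (B), Lemma \ref{cusp} and Proposition \ref{conj},
\[ \sigma[\Delta\bE,\fc]=[\sg\Delta\,\sg\bE,\sg\fc]=[\sg\Delta\,\bE_{\sigma},\sg\fc]. \]
By Proposition \ref{zeta}, this is \eqref{final}. If $\sigma$ fixes $E$, the last pairing equals $[\Delta\bE,\fc]$. So $L^{S}/(C\fQ)$ lies in $E$, and it is non-zero by Subsection \ref{ss:L}.

Any other set $S$ can be enlarged to one of the above kind, at the cost of finitely many unramified factors $L_{v}$. With a variable $s$ in place of $m$, formula \eqref{li} expands $L_{v}/d_{v}$ as a power series in $q_{v}^{-s}$. Its coefficients are eigenvalues of $\Q(\alpha)$-valued Hecke operators. Hence $\sigma$ takes $L_{v}$ to the factor of the conjugate data, and both assertions are independent of $S$.

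We have shown that $L^{*,\mot,S}(m,\pi\otimes\psi,\St,\alpha)\sim_{E}C\,\fQ^{*}$. The motive of a number field $K$ has period $D_{K}^{1/2}$ modulo $\Q^{\times}$. The motive of $F$ is the sum of that of $F^{+}$ and $\operatorname{Res}_{F^{+}/\Q}[\varepsilon_{F}]$, so $D_{F}^{1/2}\sim_{\Q}D_{F^{+}}^{1/2}\delta[\varepsilon_{F}]$. Since $n(n-1)/2\equiv\lfloor\frac n2\rfloor$ and $n+\lfloor\frac n2\rfloor\equiv\lfloor\frac{n+1}{2}\rfloor$ modulo $2$, we get
\[ C\sim_{\Q}(2\pi i)^{d(mn-n(n-1)/2)}D_{F^{+}}^{\lfloor\frac{n+1}{2}\rfloor/2}\,\delta[\varepsilon_{F}]^{\lfloor\frac n2\rfloor}.\qedhere \]
\end{proof}

\begin{rem}
The field $E$ does not appear in \eqref{final}. Theorem 1 therefore holds for any number field $E$ such that $L^{S}_{\sigma}$ and $\fQ_{\sigma}$ depend only on $\sigma|_{E}$. Once the classes are chosen, the proof uses neither the multiplicity hypothesis nor the self-duality of $\pi$ assumed in \cite{GL}.
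\end{rem}

\end{document}
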